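\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BS}{\mathbb S}
\newcommand{\calB}{\mathcal B}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\calX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Tr}{\operatorname{Tr}}
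\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}

\title[Weak trace class commutators and bounded variation]{Weak trace class commutators and bounded variation on quantum Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L87, 47B10; Secondary 46L52, 26B30}
\keywords{Quantum Euclidean spaces, crossed products, bounded variation, commutators, weak trace class, Cwikel estimates, perimeter}

\begin{document}

\begin{abstract}
We prove that a tempered distribution $x$ on a quantum Euclidean space of dimension $d\geq2$ has bounded variation if and only if $|\mathscr D|^{-\frac{d-1}2}[\sgn\mathscr D,M_x]|\mathscr D|^{-\frac{d-1}2}$ belongs to the weak trace class, where $\mathscr D$ is the Dirac operator. The same holds for weighted commutators with fractional Laplacians. This is the case $p=1$ of the description of Sobolev spaces by weak Schatten classes, and we obtain it within a theorem for all $1\leq p<\infty$ and all trace-preserving actions of $\RR^d$ on semifinite von Neumann algebras. We find the asymptotics of singular values for all Sobolev symbols and, on $\RR^d$, for all special functions of bounded variation. In particular, the singular values recover the perimeter of every set of finite perimeter. The main tools are a noncommutative Cohen--Dahmen--Daubechies--DeVore inequality and a Cwikel estimate below the trace class.
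\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Connes' quantized calculus \cite{C1994}, a Dirac operator $\mathscr D$ provides the differential $\ii[\sgn\mathscr D,x]$ and the line element $|\mathscr D|^{-1}$. Integration is performed by a Dixmier trace on the weak trace class $\calL_{1,\infty}$. A basic problem is to identify the regularity of $x$ which corresponds to a prescribed decay of singular values.

On $\RR^d$, Janson and Wolff \cite{JW1982} described the commutators in $\calL_p$ by Besov spaces, and Janson and Peetre \cite{JP1988} treated more general paracommutators, also between Sobolev spaces. At the critical index, the work of Rochberg and Semmes \cite{RS1989} and of Connes, Sullivan and Teleman \cite{CST1994} shows that the differential of $f$ lies in $\calL_{d,\infty}$ exactly when $\nabla f\in L_d$; see also \cite{LMSZ2017}. Frank, Sukochev and Zanin \cite{FSZ2023,FSZ2024} found the asymptotics of singular values. They also proved that, for $d\geq2$, $-\frac d2<\epsilon<1$ and $\epsilon\neq0$, the commutator $[(-\Delta)^{\epsilon/2},M_f]$ lies in $\calL_{p,\infty}$, $p=\frac d{1-\epsilon}$, exactly when $\nabla f\in L_p$.

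Noncommutative versions are due to McDonald, Sukochev and Xiong \cite{MSX2019,MSX2020} for quantized differentials, and to Zhang \cite{Z2026} for fractional Laplacians on quantum tori. McDonald, Xiong and Zhang \cite{MXZ2026} obtained Weyl laws for operator-valued symbols. Schulz-Baldes and Stoiber \cite{SS2022} studied Hankel operators with Besov and Sobolev symbols in crossed products. Most recently, Pang, Wang and Zhang \cite{PWZ2026} extended the theorem of \cite{FSZ2024} to tempered distributions on all quantum Euclidean spaces.

Each of these Sobolev characterizations has $p>1$. Yet $p=1$ is the exponent at which the operator itself can be integrated. Formally, the integral of the modulus of the differential against the $(d-1)$-st power of the line element should be the total variation of $x$, and for a projection it should be a perimeter. The known proofs break down there for three reasons. The Cwikel estimate is false, since $(1-\Delta)^{-d/4}v(1-\Delta)^{-d/4}$ need not be bounded for $v\in L_1(\RR^d)$. The double operator integral bounds in \cite{FSZ2024,PWZ2026} require $p>1$. Finally, $\calL_{1,\infty}$ is not normable. The purpose of this paper is to settle the case $p=1$.

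\

We now state the results; precise definitions are in Sections \ref{s:pre} and \ref{s:sob}. Throughout, $d\geq2$. Let $\theta$ be any real antisymmetric $d\times d$ matrix, and let $\alpha$ be the translation action on $L_\infty(\RR^d_\theta)$. For $1\leq p<\infty$ put
\begin{equation}\label{eq:V}
V_p(x)=\sup_{t\neq0}\frac{\|\alpha_t(x)-x\|_p}{|t|}.
\end{equation}
For $p>1$ this is equivalent to the seminorm of $\dot W^1_p$. We say that $x$ has \emph{bounded variation} if $V_1(x)<\infty$; for $\theta=0$ this is the usual notion.

The value $p=1$ would correspond to $\epsilon=1-d$, for which $[(-\Delta)^{\epsilon/2},M_f]$ is unbounded even for test functions \cite{FSZ2024}. The powers of the line element must therefore be shared between the two sides. We consider
\begin{align}
T_x&=|\mathscr D|^{-\frac{d-1}2}[\sgn\mathscr D,1\otimes M_x]|\mathscr D|^{-\frac{d-1}2},\label{eq:T1}\\
T_x&=(-\Delta_\theta)^{-\frac{d-1+\epsilon}4}[(-\Delta_\theta)^{\frac\epsilon2},M_x](-\Delta_\theta)^{-\frac{d-1+\epsilon}4},\qquad0<|\epsilon|<1.\label{eq:T2}
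\end{align}
In \eqref{eq:T1} put $m(\xi)=\sum_j\gamma_j\xi_j/|\xi|$, where $\gamma_j$ are the Clifford matrices defining $\mathscr D=\sum_j\gamma_j\otimes\partial_j$. In \eqref{eq:T2} put $m(\xi)=|\xi|^\epsilon$. We always write $m_j=\partial m/\partial\xi_j$.

\begin{theorem}\label{thm:m1}
Let $x\in\calS'(\RR^d_\theta)$, and let $T_x$ be given by \eqref{eq:T1} or \eqref{eq:T2}. The following conditions are equivalent:
\begin{description}
\item[(i)] $T_x\in\calL_{1,\infty}$;
\item[(ii)] $T_x$ is bounded and $\Sigma(T_x):=\liminf_{n\to\infty}\frac1{\log n}\sum_{i<n}\mu(i,T_x)<\infty$;
\item[(iii)] $x$ has bounded variation.
\end{description}
In this case $\|T_x\|_{1,\infty}\asymp\Sigma(T_x)\asymp V_1(x)$, with constants independent of $\theta$. If $\partial_jx\in L_1(\RR^d_\theta)$ for all $j$, then
$$\lim_{t\to\infty}t\mu(t,T_x)=\frac1{d(2\pi)^d}\int_{\BS^{d-1}}\Big\|\sum_{j=1}^dm_j(\omega)\otimes\partial_jx\Big\|_1d\omega.$$
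\end{theorem}

Thus every Dixmier trace of $|T_x|$ is comparable to the total variation of $x$. We have not found this theorem in the literature even for $\theta=0$. It fails for $d=1$, because the commutator of the Hilbert transform with a jump is not compact.

The proof uses nothing specific to $\RR^d_\theta$. Let $\alpha$ be a trace-preserving action of $\RR^d$ on a semifinite von Neumann algebra $\calM$. Let $\calN$ be the crossed product, in which $\alpha_t$ is implemented by $e^{\ii t\cdot D}$. Let $m$ be a smooth scalar or matrix function on $\RR^d\setminus\{0\}$, homogeneous of degree $\epsilon\in\RR$, such that $m_1,\dots,m_d$ are linearly independent. Consider
\begin{equation}\label{eq:T}
T_x=|D|^{-a}[m(D),x]|D|^{-b},
\end{equation}
where the real numbers $a,b$ satisfy
\begin{equation}\label{eq:par}
a+b-\epsilon=\frac dp-1,\qquad\gamma:=\max\{a,b,a-\epsilon,b-\epsilon\}<\frac d{\max\{p,2\}}.
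\end{equation}

\begin{theorem}\label{thm:m2}
Let $1\leq p<\infty$, assume \eqref{eq:par}, and let $x\in L_1(\calM)+\calM$. Then $T_x\in L_{p,\infty}(\calN)$ if and only if $V_p(x)<\infty$, and
$$\|T_x\|_{p,\infty}\asymp_{d,p,m,a,b}V_p(x).$$
If $\partial_jx\in L_p(\calM)$ for all $j$, which for $p>1$ is equivalent to $V_p(x)<\infty$, then
\begin{equation}\label{eq:weyl}
\lim_{t\to\infty}t\mu(t,T_x)^p=\frac1{d(2\pi)^d}\int_{\BS^{d-1}}\Big\|\sum_{j=1}^dm_j(\omega)\otimes\partial_jx\Big\|_p^pd\omega.
\end{equation}
\end{theorem}

For $a=b=0$ and $m=|\xi|^\epsilon$, condition \eqref{eq:par} with $p<\infty$ reads $-\frac d2<\epsilon<1$. So Theorem \ref{thm:m2} contains the main theorem of \cite{PWZ2026} for symbols in $L_1+L_\infty$. For $p>1$ its contribution is the generality and a short proof. The substantially new case is $p=1$.

At $p=1$ there are symbols of bounded variation with no integrable gradient, and their singularities show up in the leading term. Let $\calM=L_\infty(\RR^d)$, $D=-\ii\nabla$ and $p=1$. Put
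\begin{equation}\label{eq:sigma}
\sigma(\xi,\eta)=|\xi|^{-a}\big(m(\xi)-m(\eta)\big)|\eta|^{-b}.
\end{equation}
For a unit vector $\nu$ and $0\neq\xi'\perp\nu$, let $K_{\nu,\xi'}$ be the integral operator on $L_2(\RR)$ with kernel
$$\frac{\sigma(\xi'+s\nu,\xi'+s'\nu)}{2\pi(s-s')}.$$
For $v\in\RR^d$ and $\nu\in\BS^{d-1}$ define
$$c(v)=\frac1{d(2\pi)^d}\int_{\BS^{d-1}}\|v\cdot\nabla m(\omega)\|_1d\omega,\qquad
\kappa(\nu)=\frac1{(d-1)(2\pi)^{d-1}}\int_{\BS^{d-1}\cap\nu^\perp}\|K_{\nu,\omega}\|_1d\omega.$$

\begin{theorem}\label{thm:m3}
Assume \eqref{eq:par} with $p=1$. Then $\kappa(\nu)\asymp1$. Let $f\in L_1(\RR^d)+L_\infty(\RR^d)$ be real, and suppose that its distributional gradient is a finite measure without Cantor part, that is, equal to $\nabla f\,dt+(f^+-f^-)\nu_f\calH^{d-1}|_{J_f}$. Then
\begin{equation}\label{eq:sbv}
\lim_{t\to\infty}t\mu(t,T_f)=\int_{\RR^d}c(\nabla f)\,dt+\int_{J_f}\kappa(\nu_f)|f^+-f^-|\,d\calH^{d-1}.
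\end{equation}
\end{theorem}

For \eqref{eq:T1} and \eqref{eq:T2}, $\kappa$ is constant by rotation invariance. Hence, for \emph{every} measurable set $E\subseteq\RR^d$, the operator $T_{\one_E}$ belongs to $\calL_{1,\infty}$ if and only if $E$ has finite perimeter, and then
$$\lim_{t\to\infty}t\mu(t,T_{\one_E})=\kappa\operatorname{Per}(E).$$
The closest spectral results we know are those of Rozenblum \cite{R2022} and of Rozenblum and Tashchiyan \cite{RT2021} on Birman--Schwinger operators with singular measures. They impose growth conditions on the measure, whereas Theorem \ref{thm:m3} imposes none. Different coefficients for the absolutely continuous part and the jump part also occur in Picenni's work \cite{P2023} on nonlocal functionals. We make no claim about asymptotics in the presence of a Cantor part, or for singular noncommutative symbols.

The cancellation in the gradient, which makes up for the failure of the Cwikel estimate, enters through the following inequality. Here $g(\partial)$ is the Fourier multiplier with symbol $g$, and $n(\lambda,y)=\tau(\one_{(\lambda,\infty)}(|y|))$.

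\begin{theorem}\label{thm:m4}
Let $\beta>1$ and $g\in\calS(\RR^d)$ with $g(0)=0$. For every $x\in L_1(\calM)+\calM$ and $\lambda>0$,
$$\sum_{k\in\ZZ}2^{k\beta}\,n\big(\lambda2^{k(\beta-1)},g(2^{-k}\partial)x\big)\lesssim_{d,\beta,g}\frac{V_1(x)}\lambda.$$
\end{theorem}

For $\calM=L_\infty(\RR^d)$ this is a continuous form of the weak $\ell_1$ estimates for wavelet coefficients due to Cohen, DeVore, Petrushev and Xu \cite{CDPX1999} and to Cohen, Dahmen, Daubechies and DeVore \cite{CDDD2003}. Its counterpart for differences is due to Brezis, Seeger, Van Schaftingen and Yung \cite{BSVY2024}; see \cite{HYYZ2026} for mean oscillations and metric spaces. The classical arguments use the coarea formula or stopping times, which are not at our disposal. Theorem \ref{thm:m4} applies in particular to all quantum tori.

\

Let us describe the method. We first estimate differences by telescoping the subadditive quantity $\tau(\min\{|y|,w\})$ along dyadic scales. We then write $g(2^{-k}\partial)x$ as a \emph{discrete} combination of translates of differences at finer scales. Discreteness allows us to work in $L_r$ with $r<1$, and this gives Theorem \ref{thm:m4}. Next we prove a Cwikel estimate in $L_r+L_2$ for band-limited elements, by combining the ideas behind the Berezin--Lieb and Plancherel--P\'olya inequalities. Together these give the upper bound. The lower bound comes from testing $T_x$ on many dyadic scales at once. For the asymptotics, the same estimates confine $T_x$ to a bounded number of dyadic scales, where Szeg\H o's method of moments applies.

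The paper is organized as follows. Sections \ref{s:pre} and \ref{s:sob} contain the preliminaries and the definition of $T_x$. Theorem \ref{thm:m4} is proved in Section \ref{s:bv}, and the Cwikel estimates in Section \ref{s:cw}. Sections \ref{s:up} and \ref{s:low} give the upper and lower bounds. In Section \ref{s:spec} we prove \eqref{eq:weyl} and Theorem \ref{thm:m3}. In Section \ref{s:fin} we complete the proofs of Theorems \ref{thm:m1} and \ref{thm:m2}.

\section{Preliminaries}\label{s:pre}

\noindent\textbf{Notation:} Constants in $\lesssim$ and $\asymp$ may depend on $d,p,m,a,b,\beta$ and on fixed auxiliary functions. They do not depend on the algebra or the action. For a Schwartz function $g$, we define $\check g$ by $g(\xi)=\int\check g(t)e^{\ii t\cdot\xi}dt$, and we put $g_R=g(\cdot/R)$. We fix radial functions $0\leq\varphi,\psi\leq1$ with
$$\varphi\in C_c^\infty(\{|\xi|<5\}),\quad\varphi=1\text{ on }\{|\xi|\leq4\},\qquad\psi\in C_c^\infty(\{\tfrac12<|\xi|<2\}),$$
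such that the functions $\psi_k=\psi(2^{-k}\cdot)$, $k\in\ZZ$, sum to $1$ away from the origin. If $m$ is matrix-valued, the algebras are tensored with a matrix algebra, traces include the matrix trace, and upper bounds are applied entrywise. We suppress this from the notation.

\subsection{Singular values}
We use the theory of measurable operators in a semifinite von Neumann algebra with trace $\Tr$; see \cite{FK1986}. Let $n(\lambda,A)=\Tr\one_{(\lambda,\infty)}(|A|)$, let $\mu(t,A)$ be the singular value function, and put
$$\|A\|_{p,\infty}=\sup_{\lambda>0}\lambda\,n(\lambda,A)^{1/p}=\sup_{t>0}t^{1/p}\mu(t,A).$$
Recall that
$$n(\lambda+\lambda',A+B)\leq n(\lambda,A)+n(\lambda',B),\qquad|\Tr(AB)|\leq\int_0^\infty\mu(t,A)\mu(t,B)\,dt,$$
and that $\|\cdot\|_r^r$ is subadditive for $0<r\leq1$. The limits $\lim_{\lambda\to0}\lambda^pn(\lambda,A)$ and $\lim_{t\to\infty}t\mu(t,A)^p$ exist simultaneously and are equal. By the first inequality, the operators for which they exist form a closed subset of $L_{p,\infty}$, on which the limit is continuous. This is the stability principle of Birman and Solomyak.

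The next lemma is Rotfel'd's inequality.

\begin{lemma}\label{lem:rot}
For $w>0$, the functional $A\mapsto\Tr\min\{|A|,w\}$ is subadditive.
\end{lemma}
\begin{proof}
It equals the infimum of $w\,n(0,A_0)+\|A_1\|_1$ over all decompositions $A=A_0+A_1$. Indeed, the spectral decomposition at $w$ attains this value. For any other decomposition, use $\mu(t+n(0,A_0),A)\leq\mu(t,A_1)$. The infimum is subadditive.
\end{proof}

Given $0<r\leq1<q<\infty$, put
$$\Psi(u)=\min\{u^r,u^q\},\qquad\varrho(A)=\Tr\Psi(|A|).$$
We have $n(\lambda,A)\leq\varrho(A/\lambda)$, and $\varrho(A)\leq\|A\|_u^u$ for $r\leq u\leq q$. Also $\varrho(BAB')\leq C^q\varrho(A)$ if $C\geq\max\{1,\|B\|_\infty\|B'\|_\infty\}$. The functional $\varrho$ is additive on \emph{orthogonal sums}, by which we mean sums of operators with pairwise orthogonal left supports and pairwise orthogonal right supports. If $r<p<q$, then summing two geometric series gives
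\begin{equation}\label{eq:geo}
\sum_{k\in\ZZ}u_k^p\,\Psi(u/u_k)\lesssim u^p,\qquad\text{where }u_k=\lambda2^{kd/p},\quad\lambda,u>0.
\end{equation}

\begin{lemma}\label{lem:mod}
We have $\varrho(A)\asymp\inf\{\|A_0\|_r^r+\|A_1\|_q^q:A=A_0+A_1\}$. If $\sum_i|c_i|\leq C$, then
\begin{equation}\label{eq:mod}
\varrho\Big(\sum_ic_iA_i\Big)\lesssim_C\sum_i|c_i|^r\varrho(A_i),
\end{equation}
and the series converges in measure whenever the right-hand side is finite.
\end{lemma}
\begin{proof}
The spectral decomposition at $1$ shows that the infimum is at most $\varrho(A)$. The converse follows from $\mu(2t,A)\leq\mu(t,A_0)+\mu(t,A_1)$ and $\Psi(u+v)\leq2^q(u^r+v^q)$. For \eqref{eq:mod}, decompose each $A_i$. Use the subadditivity of $\|\cdot\|_r^r$ for the first parts. For the second parts use the convexity of $\|\cdot\|_q^q$ and $|c_i|\lesssim_C|c_i|^r$.
\end{proof}

\subsection{Crossed products and quantum Euclidean spaces}
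Let $\tau$ be a normal faithful semifinite trace on $\calM$, and let $\alpha$ be a pointwise $w^*$-continuous, $\tau$-preserving action of $\RR^d$. All that we need about $(\calN,\Tr)$ is the following. It is a semifinite algebra containing $\calM$ and a continuous unitary group $e^{\ii t\cdot D}$ with $e^{\ii t\cdot D}xe^{-\ii t\cdot D}=\alpha_t(x)$, and
\begin{equation}\label{eq:P}
\Big\|\int_{\RR^d}f(t)e^{\ii t\cdot D}dt\Big\|_2^2=\int_{\RR^d}\|f(t)\|_2^2\,dt
\end{equation}
for $w^*$-continuous $f:\RR^d\to\calM$ which decrease rapidly in $\|\cdot\|_\infty$ and in $\|\cdot\|_2$. For the crossed product with the dual trace, \eqref{eq:P} is the Plancherel formula; see \cite[Chapter X]{T2003} and \cite{SS2022}. It is immediate for $\calM=L_\infty(\RR^d)$, $\calN=\calB(L_2(\RR^d))$ and $D=-\ii\nabla$.

For quantum Euclidean spaces we use the conventions of \cite{MSX2020,PWZ2026}. For $f\in\calS(\RR^d)$, let $U_\theta(f)$ be the operator on $L_2(\RR^d)$ with kernel $f(\xi-\eta)e^{\frac\ii2\langle\eta,\theta\xi\rangle}$. These operators form the $*$-algebra $\calS(\RR^d_\theta)$. It generates $\calM=L_\infty(\RR^d_\theta)$ and is dense in $L_p(\calM)$ for $p<\infty$. Its dual is $\calS'(\RR^d_\theta)$. The trace is given by $\tau(U_\theta(f))=(2\pi)^df(0)$, and
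\begin{equation}\label{eq:U}
\|U_\theta(f)\|_2=(2\pi)^{d/2}\|f\|_2,\qquad\|U_\theta(f)\|_\infty\leq\|f\|_1,\qquad\|f\|_\infty\leq\|U_\theta(f)\|_1.
\end{equation}
The Fourier transform $U_\theta(f)\mapsto f$ extends to an isomorphism $x\mapsto\widehat x$ from $\calS'(\RR^d_\theta)$ onto $\calS'(\RR^d)$. We take $\calN=\calB(L_2(\RR^d))$, and $D_j$ is multiplication by $\xi_j$. The unitary $(2\pi)^{-d/2}U_\theta$ carries $x$, $D_j$ and $|D|^2$ to $M_x$, $\partial_j$ and $-\Delta_\theta$. If $f(t)=U_\theta(G(t,\cdot))$ with $G(t,\cdot)\in L_2$, the operator in \eqref{eq:P} has a kernel of modulus $|\int G(t,\xi-\eta)e^{\ii t\cdot\eta}dt|$. So \eqref{eq:P} follows from the classical Plancherel theorem.

\section{Sobolev spaces, bounded variation and commutators}\label{s:sob}

\subsection{Sobolev spaces and bounded variation}
Put $\calX=L_1(\calM)+\calM$. For $x\in\calX$ and $g\in\calS(\RR^d)$, define
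$$g(\partial)x=\int\check g(t)\alpha_t(x)\,dt,\qquad x^R=\varphi_R(\partial)x,\qquad\partial_jx^R=(\xi_j\varphi_R)(\partial)x.$$
Thus $\partial_j=[D_j,\cdot\,]$ is $-\ii$ times the $j$-th generator of $\alpha$. We say that $\partial_jx=v_j\in L_p(\calM)$ if $\partial_jx^R=v_j^R$ for all $R>0$. For $x\in\calS'(\RR^d_\theta)$ the same objects are defined by multiplying $\widehat x$ by the symbols.

\begin{lemma}\label{lem:V}
Let $x\in\calX$ and $1\leq p<\infty$. Then
$$V_p(x)\asymp\sup_{R>0}\sum_j\|\partial_jx^R\|_p.$$
If $p>1$ and $V_p(x)<\infty$, then $\partial_jx\in L_p(\calM)$. If $\partial_jx\in L_p(\calM)$ for all $j$, then $V_p(x)\asymp\sum_j\|\partial_jx\|_p$ and $V_p(x-x^R)\to0$ as $R\to\infty$.
\end{lemma}
\begin{proof}
If $g(0)=0$, then
\begin{equation}\label{eq:diff}
g_R(\partial)x=\int\check g(t)\big(\alpha_{t/R}(x)-x\big)dt.
\end{equation}
With $g=\xi_j\varphi$ this gives $\|\partial_jx^R\|_p\lesssim V_p(x)$. Conversely, $V_p(x^R)\leq\sum_j\|\partial_jx^R\|_p$, and $\tau(x^Rz)\to\tau(xz)$ for $z\in L_1\cap\calM$ as $R\to\infty$. The $L_p$-norm of an element of $\calX$ can be computed by testing against such $z$, so the equivalence follows. For $p>1$, any weak limit point of $\partial_jx^R$ as $R\to\infty$ represents $\partial_jx$. The last assertions follow because $v^R\to v$ in $L_p$ for every $v\in L_p$.
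\end{proof}

\subsection{The definition of $T_x$}
By \eqref{eq:P}, $\|yg(D)\|_2=(2\pi)^{-d/2}\|y\|_2\|g\|_2$. Letting the support of $g$ shrink, we see that $\one_{\{0\}}(D)=0$. Interpolation and the polar decomposition give, for fixed $g,h\in C_c^\infty(\RR^d)$,
\begin{equation}\label{eq:kss}
\|yh_R(D)\|_q\lesssim R^{d/q}\|y\|_q\quad(2\leq q\leq\infty),\qquad\|g_R(D)yh_{R'}(D)\|_1\lesssim(RR')^{d/2}\|y\|_1.
\end{equation}
For $F\in C_c^\infty(\RR^{2d})$ and $y\in\calM$, put
$$F[y]=\iint\check F(s,t)\,e^{\ii s\cdot D}ye^{\ii t\cdot D}\,ds\,dt.$$
We may replace $y$ here by $g(D)yg(D)$ whenever $g\otimes g=1$ on the support of $F$. So by \eqref{eq:kss} the definition extends to $y\in\calX$, and $\|F_R[y]\|_p\lesssim_FR^{d/p}\|y\|_p$ for $1\leq p\leq\infty$. We have
\begin{equation}\label{eq:rules}
g(D)F[y]h(D)=\big((g\otimes h)F\big)[y],\qquad F[g(\partial)y]=\big(g(\xi-\eta)F\big)[y],
\end{equation}
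and $(g\otimes h)[y]=g(D)yh(D)$.

\begin{definition}
Let $x\in\calX$, and let $\sigma$ be as in \eqref{eq:sigma}. We say that $T_x\in L_{p,\infty}(\calN)$ if there is $T\in L_{p,\infty}(\calN)$ with
$$g(D)Th(D)=\big((g\otimes h)\sigma\big)[x],\qquad g,h\in C_c^\infty(\RR^d\setminus\{0\}).$$
Such an operator is unique, and we denote it by $T_x$. For $x\in\calS'(\RR^d_\theta)$, we define $T_x$ as the form on $C_c^\infty(\RR^d\setminus\{0\})$ with the distribution kernel $\sigma(\xi,\eta)\widehat x(\xi-\eta)e^{\frac\ii2\langle\eta,\theta\xi\rangle}$. The two definitions agree when both apply.
\end{definition}

With $\zeta=\varphi(10(\xi-\eta)/|\xi|)$, put
$$\sigma_j(\xi,\eta)=\zeta\,|\xi|^{-a}|\eta|^{-b}\int_0^1m_j\big(\eta+u(\xi-\eta)\big)du+(1-\zeta)\frac{\xi_j-\eta_j}{|\xi-\eta|^2}\sigma(\xi,\eta).$$
These functions are smooth on $(\RR^d\setminus\{0\})^2$ and homogeneous of degree $-d/p$, and
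\begin{equation}\label{eq:sj}
\sigma(\xi,\eta)=\sum_j(\xi_j-\eta_j)\sigma_j(\xi,\eta),\qquad\sigma_j(\xi,\xi)=|\xi|^{-a-b}m_j(\xi).
\end{equation}
Moreover, the functions
\begin{equation}\label{eq:bdd}
2^{-l\gamma}\sigma_j(\xi,2^{-l}\eta)\psi(\xi)\psi(\eta),\qquad2^{-l\gamma}\sigma_j(2^{-l}\xi,\eta)\psi(\xi)\psi(\eta),\qquad l\geq0,
\end{equation}
form a bounded subset of $C_c^\infty(\RR^{2d})$. Indeed, for $l\geq3$ the term with $\zeta$ vanishes, the two arguments are at distance at least $\frac14$, and the claim follows from the homogeneity of $m$.

\section{Weak type estimates for bounded variation}\label{s:bv}
In this section we prove Theorem \ref{thm:m4}. We fix $\beta>1$ and $x\in\calX$ with $V_1(x)<\infty$, and we take $r=1-\frac1{2d}$, $q=2$. Call a function $B_K(\lambda)$ of $K\in\ZZ$ and $\lambda>0$ \emph{admissible} if $B_K(\lambda)\lesssim V_1(x)$ uniformly, and $B_K(\lambda)\to0$ as $\lambda\to0$ for each fixed $K$. Put
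$$\delta_{k,j}=\alpha_{2^{-k}e_j}(x)-x,\qquad Z_{k,j}=2^{-k(\beta-1)}\delta_{k,j},$$
where $e_1,\dots,e_d$ is the standard basis.

\begin{lemma}\label{lem:dif}
For each $j$, the functions
$$\lambda\sum_{k\leq K}2^{k\beta}n(\lambda,Z_{k,j})\qquad\text{and}\qquad\lambda\sum_{k\leq K}2^{k\beta}\varrho(Z_{k,j}/\lambda)$$
are admissible.
\end{lemma}
\begin{proof}
We drop the index $j$. Put $E_k(w)=2^k\tau(\min\{|\delta_k|,w\})$, so that $E_k(w)\leq V_1(x)$. Since $\delta_{k-1}=\delta_k+\alpha_{2^{-k}e_j}(\delta_k)$, Lemma \ref{lem:rot} gives $E_{k-1}(w)\leq E_k(w)$. Let $w_k=\lambda2^{k(\beta-1)}$. Then
\begin{align*}
E_k(w_k)-E_{k-1}(w_{k-1})&\geq E_k(w_k)-E_k(w_{k-1})\\
&\geq2^k(w_k-w_{k-1})\,n(w_k,\delta_k)=(1-2^{1-\beta})\lambda2^{k\beta}n(\lambda,Z_k).
\end{align*}
Summing over $k\leq K$, we bound the first function by $(1-2^{1-\beta})^{-1}E_K(w_K)$. This is admissible by dominated convergence, because $\delta_K\in L_1$. If $B_K$ denotes the first function, the second one is $\int_0^\infty B_K(u\lambda)\Psi'(u)u^{-1}du$. It is admissible because $\Psi'(u)/u$ is integrable.
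\end{proof}

\begin{proposition}\label{prop:cddd}
Let $g\in\calS(\RR^d)$ with $g(0)=0$, and put $Y_k=2^{-k(\beta-1)}g(2^{-k}\partial)x$. Then $\lambda\sum_{k\leq K}2^{k\beta}\varrho(Y_k/\lambda)$ is admissible.
\end{proposition}
\begin{proof}
For $t\in\RR^d$ and $l\geq0$, put $\pi_l(t)=2^{-l}\lfloor2^lt\rfloor$, coordinatewise. Join $0$ to $\pi_0(t)$ along edges of the lattice $\ZZ^d$, changing one coordinate after another. In the same way, for $l\geq1$ join $\pi_{l-1}(t)$ to $\pi_l(t)$ along at most $d$ edges of $2^{-l}\ZZ^d$. Since $V_1(x)<\infty$, the difference $\alpha_{2^{-k}t}(x)-x$ is the $L_1$-convergent sum of the increments along this path, dilated by $2^{-k}$.

The edge from $2^{-l}n$ to $2^{-l}(n+e_j)$ contributes $\pm\alpha_{2^{-k-l}n}(\delta_{k+l,j})$. For $l\geq1$ it is used only if $|t-2^{-l}n|\leq C2^{-l}$, and for $l=0$ only if $|t|\geq|n|-C$. Therefore \eqref{eq:diff} gives
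$$g(2^{-k}\partial)x=\sum_{l\geq0}\sum_{j=1}^d\sum_{n\in\ZZ^d}c_{l,j,n}\,\alpha_{2^{-k-l}n}(\delta_{k+l,j}).$$
Here the coefficients do not depend on $k$, and $|c_{l,j,n}|\lesssim_N2^{-ld}(1+2^{-l}|n|)^{-N}$ for every $N$. In particular,
$$\sum_n|c_{l,j,n}|\lesssim1,\qquad\sum_n|c_{l,j,n}|^r\lesssim2^{ld(1-r)}=2^{l/2}.$$
With $\lambda_l=\lambda2^{-l(\beta-1/2)}$, the expansion becomes
$$\frac{Y_k}\lambda=\sum_{l,j,n}2^{-l/2}c_{l,j,n}\,\alpha_{2^{-k-l}n}\Big(\frac{Z_{k+l,j}}{\lambda_l}\Big).$$
Thus \eqref{eq:mod} yields $\varrho(Y_k/\lambda)\lesssim\sum_{l,j}2^{-lr/2}2^{l/2}\varrho(Z_{k+l,j}/\lambda_l)$. Since $\lambda2^{k\beta}2^{l/2}=\lambda_l2^{(k+l)\beta}$, we obtain
$$\lambda\sum_{k\leq K}2^{k\beta}\varrho(Y_k/\lambda)\lesssim\sum_{l\geq0}\sum_j2^{-lr/2}\,\lambda_l\sum_{k\leq K+l}2^{k\beta}\varrho(Z_{k,j}/\lambda_l).$$
Lemma \ref{lem:dif} and dominated convergence in $l$ complete the proof.
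\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:m4}]
Use $n(\lambda,Y_k)\leq\varrho(Y_k/\lambda)$ and let $K\to\infty$ in Proposition \ref{prop:cddd}.
\end{proof}

We note one consequence. On $\RR^d$ it is the improved Sobolev inequality of \cite{CDDD2003,L2003}.

\begin{corollary}
For $x\in\calX$ with $V_1(x)<\infty$,
$$\sum_{k\in\ZZ}\|\psi_k(\partial)x\|_2^2\lesssim V_1(x)\,\sup_{k\in\ZZ}2^{-k}\|\psi_k(\partial)x\|_\infty.$$
\end{corollary}
\begin{proof}
If $B$ is the supremum, the left-hand side equals $\int_0^B2\lambda\sum_k4^kn(\lambda2^k,\psi_k(\partial)x)\,d\lambda$. Apply Theorem \ref{thm:m4} with $\beta=2$.
\end{proof}

\section{Cwikel estimates}\label{s:cw}
The following estimate replaces those of \cite{LSZ2020,PWZ2026}. In case (ii) it goes below the trace class, which is possible because $y$ is band-limited.

\begin{lemma}\label{lem:cw}
Fix $g,h\in C_c^\infty(\{|\xi|<3\})$, and let $R\geq R'>0$. Assume one of the following:
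\begin{description}
\item[(i)] $r=1$, $q\geq2$ and $y\in\calX$;
\item[(ii)] $r<1$, $q=2$ and $y=\varphi_R(\partial)y'$ for some $y'\in L_1(\calM)$.
\end{description}
Then
$$\varrho\big((R/R')^{d/q}\,g_R(D)yh_{R'}(D)\big)\lesssim R^d\varrho(y).$$
\end{lemma}
\begin{proof}
(i): By \eqref{eq:kss}, the map in question has norm $\lesssim R^d$ from $L_1$ to $L_1$ and norm $\lesssim R^{d/q}$ from $L_q$ to $L_q$. Apply the first part of Lemma \ref{lem:mod}.

(ii): Since $\varrho\leq\|\cdot\|_1$, by \eqref{eq:kss} and \eqref{eq:mod} we may assume that $y'\in L_1\cap\calM$. Put
$$S=(R/R')^d|yh_{R'}(D)|^2,\qquad E=R^d\int|\check h(R't)|^2\alpha_{-t}(|y|^2)\,dt.$$
The function $\Phi(u)=\Psi(\sqrt u)=\min\{u^{r/2},u\}$ is concave. It suffices to show that
\begin{equation}\label{eq:two}
\Tr\Phi(S)\lesssim R'^d\,\tau(\Phi(E)),\qquad\tau(\Phi(E))\lesssim(R/R')^d\,\tau(\Phi(|y|^2)).
\end{equation}
We have $\Phi(u)=\int\min\{u,w\}\,d\nu(w)$ for the positive measure $\nu=-\Phi''$. So it is enough to prove the first inequality for $\min\{u,w\}$ in place of $\Phi$.

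Let $e=\one_{(w,\infty)}(E)$ and $e^\perp=1-e$. Since $\min\{S,w\}$ is dominated both by $w\varphi_{R'}(D)^2$ and by $S$,
$$\Tr\min\{S,w\}\leq w\|e\varphi_{R'}(D)\|_2^2+(R/R')^d\|yh_{R'}(D)e^\perp\|_2^2.$$
The first term is $\lesssim wR'^d\tau(e)$. Next,
$$yh_{R'}(D)e^\perp=R'^d\int\check h(R't)\,y\alpha_t(e^\perp)e^{\ii t\cdot D}dt,$$
so by \eqref{eq:P} the second term equals $R'^d\tau(Ee^\perp)$. As $w\tau(e)+\tau(Ee^\perp)=\tau(\min\{E,w\})$, the first inequality in \eqref{eq:two} follows.

For the second one, choose a Schwartz function $\phi$ whose Fourier transform equals $1$ on the unit ball and is supported in the ball of radius $2$. By Poisson summation,
$$e^{\ii t\cdot\xi}=\sum_{n\in\ZZ^d}\phi(5Rt-n)e^{\ii n\cdot\xi/(5R)},\qquad|\xi|\leq5R.$$
Hence $\alpha_t(y)=\sum_n\phi(5Rt-n)\alpha_{n/(5R)}(y)$. The operator Cauchy--Schwarz inequality gives
$$\alpha_t(|y|^2)\leq C\sum_n|\phi(5Rt-n)|\,\alpha_{n/(5R)}(|y|^2).$$
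Integrating in $t$, we get $E\leq\sum_nw_n\alpha_{n/(5R)}(|y|^2)$, where $w_n\lesssim_N(1+|n|R'/R)^{-N}$ for every $N$. By Lemma \ref{lem:rot}, the monotone functional $\tau\circ\Phi$ is subadditive on positive operators. Also $\Phi(wu)\lesssim w^{r/2}\Phi(u)$ for bounded $w$. Therefore
$$\tau(\Phi(E))\lesssim\sum_nw_n^{r/2}\,\tau(\Phi(|y|^2))\lesssim(R/R')^d\,\tau(\Phi(|y|^2)).\qedhere$$
\end{proof}

\section{The estimate for the upper bound}\label{s:up}
From now on, $r=1-\frac1{2d}$ and $q=2$ if $p=1$. If $p>1$, we take $r=1$ and choose $q\geq2$ with $q>p$ and $\gamma<d/q$, which is possible by \eqref{eq:par}. In both cases $r<p<q$ and $\delta:=r(\frac dq-\gamma)>0$.

For $(k_1,k_2)\in\ZZ^2$ we always write $k=\max\{k_1,k_2\}$. For a $d$-tuple $v=(v_j)$ in $\calX$, put
$$\calB_{k_1,k_2}(v)=\sum_j\big((\psi_{k_1}\otimes\psi_{k_2})\sigma_j\big)[v_j].$$
On the support of $\psi_{k_1}\otimes\psi_{k_2}$ we have $\varphi(2^{-k}(\xi-\eta))=1$. So by \eqref{eq:rules} and \eqref{eq:sj},
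\begin{equation}\label{eq:block}
\big((\psi_{k_1}\otimes\psi_{k_2})\sigma\big)[x]=\calB_{k_1,k_2}\big((\partial_jx^{2^k})_j\big).
\end{equation}

\begin{proposition}\label{prop:tr}
For $k\in\ZZ$, let $y_k=(y_{k,j})_j$ be a $d$-tuple in $\varphi(2^{-k}\partial)L_p(\calM)$, and put
$$b_k(\lambda)=\lambda^p2^{kd}\sum_j\varrho\big(\lambda^{-1}2^{-kd/p}y_{k,j}\big).$$
Then for every $I\subseteq\ZZ^2$ and $\lambda>0$,
$$\lambda^p\varrho\Big(\lambda^{-1}\sum_{(k_1,k_2)\in I}\calB_{k_1,k_2}(y_k)\Big)\lesssim\sum_{(k_1,k_2)\in I}2^{-\delta|k_1-k_2|}\,b_k(\lambda).$$
The series converges in measure if the right-hand side is finite.
\end{proposition}
\begin{proof}
It suffices to treat finite $I$, since the estimate then also controls the tails. We consider the pairs $(k,k-l)$ with $l\geq0$; the others are handled by taking adjoints. Choose $h\in C_c^\infty(\{\frac13<|\xi|<3\})$ equal to $1$ on the support of $\psi$. Expanding the first function in \eqref{eq:bdd} in a Fourier series on $[-\pi,\pi]^{2d}$, we write it as
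$$\sum_{n,n'\in\ZZ^d}c^{l,j}_{n,n'}\,e^{\ii n\cdot\xi}h(\xi)\,h(\eta)e^{\ii n'\cdot\eta},$$
with coefficients that decrease rapidly in $(n,n')$, uniformly in $l$. By homogeneity,
$$\lambda^{-1}\calB_{k,k-l}(y_k)=\sum_{j,n,n'}2^{-l(d/q-\gamma)}c^{l,j}_{n,n'}\,e^{\ii2^{-k}n\cdot D}A_{k,l,j}\,e^{\ii2^{l-k}n'\cdot D},$$
where
$$A_{k,l,j}=2^{ld/q}\,h(2^{-k}D)\big(\lambda^{-1}2^{-kd/p}y_{k,j}\big)h(2^{l-k}D).$$
Lemma \ref{lem:cw} gives $\lambda^p\varrho(A_{k,l,j})\lesssim b_k(\lambda)$. Fix $l,j,n,n'$ and a residue class of $k$ modulo $4$. The corresponding sum over $k$ is orthogonal, so $\varrho$ is additive on it. Now apply \eqref{eq:mod} to the sum over $l,j,n,n'$ and the residue classes, with the coefficients $2^{-l(d/q-\gamma)}c^{l,j}_{n,n'}$.
\end{proof}

\begin{proposition}\label{prop:up}
Let $x\in\calX$ with $V_p(x)<\infty$, and let $y_{k,j}=\partial_jx^{2^k}$. Then
\begin{equation}\label{eq:bk}
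\sum_{k\in\ZZ}b_k(\lambda)\lesssim V_p(x)^p,\qquad\lim_{\lambda\to0}\sum_{k\leq K}b_k(\lambda)=0\quad(K\in\ZZ).
\end{equation}
Moreover, $T_x=\sum_{k_1,k_2}\calB_{k_1,k_2}(y_k)$ and $\|T_x\|_{p,\infty}\lesssim V_p(x)$.
\end{proposition}
\begin{proof}
We have $y_{k,j}=\varphi(2^{-k}\partial)y_{k+1,j}$, and $y_{k+1,j}\in L_p$ by Lemma \ref{lem:V}. So Proposition \ref{prop:tr} applies.

If $p=1$, then $2^{-kd}y_{k,j}=2^{-k(d-1)}g(2^{-k}\partial)x$ with $g=\xi_j\varphi$. Hence \eqref{eq:bk} is Proposition \ref{prop:cddd} with $\beta=d>1$.

If $p>1$, then $y_{k,j}=\varphi(2^{-k}\partial)\partial_jx$. This multiplier is uniformly bounded on $L_1$ and $L_q$. By Lemma \ref{lem:mod},
$$b_k(\lambda)\lesssim\sum_ju_k^p\,\tau\big(\Psi(|\partial_jx|/u_k)\big),\qquad u_k=\lambda2^{kd/p}.$$
So \eqref{eq:bk} follows from \eqref{eq:geo} and dominated convergence.

By Proposition \ref{prop:tr}, the series $T=\sum\calB_{k_1,k_2}(y_k)$ converges in measure, and
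$$\lambda^pn(\lambda,T)\leq\lambda^p\varrho(T/\lambda)\lesssim V_p(x)^p.$$
For $g,h\in C_c^\infty(\RR^d\setminus\{0\})$, only finitely many terms contribute to $g(D)Th(D)$. By \eqref{eq:block} they add up to $((g\otimes h)\sigma)[x]$. Hence $T=T_x$.
\end{proof}

\section{The estimate for the lower bound}\label{s:low}
Fix $j$. Since $m_1,\dots,m_d$ are homogeneous and linearly independent, there is $g\in C_c^\infty(\{1<|\xi|<2\})$ with
$$(2\pi)^{-d}\int g(\xi)|\xi|^{-a-b}m_i(\xi)\,d\xi=\begin{cases}1,&i=j,\\0,&i\neq j.\end{cases}$$
(If $m$ is matrix-valued, then so is $g$, and the matrix trace is taken.) Choose a scalar $h\in C_c^\infty(\{1<|\xi|<2\})$ equal to $1$ on the support of $g$, and put
$$\Lambda(\zeta)=(2\pi)^{-d}\int g(\eta+\zeta)\sigma(\eta+\zeta,\eta)h(\eta)\,d\eta.$$
Then $\Lambda\in C_c^\infty(\RR^d)$. By \eqref{eq:sj}, $\Lambda(0)=0$ and $\nabla\Lambda(0)=e_j$. Write $G_k$, $H_k$, $P_k$ for $g(2^{-k}D)$, $h(2^{-k}D)$, $\varphi(2^{-k}D)$. The supports of the $G_k$ are pairwise orthogonal, and so are those of the $H_k$.

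\begin{lemma}\label{lem:pair}
Let $x\in\calX$ with $T_x\in L_{p,\infty}(\calN)$, and let $z\in L_1\cap\calM$. Then
\begin{equation}\label{eq:pair}
2^{-kd/p'}\Tr(G_kT_xH_k\cdot P_kzP_k)=\tau\big(z\cdot2^k\Lambda(2^{-k}\partial)x\big).
\end{equation}
\end{lemma}
\begin{proof}
The trace makes sense, since $G_kT_xH_k\in L_1(\calN)+\calN$ and $P_kzP_k\in L_1(\calN)\cap\calN$. For $y\in L_1\cap\calM$ and $f_1,f_2\in C_c^\infty(\RR^d)$, polarization of \eqref{eq:P} gives
$$\Tr\big(zf_1(D)\,yf_2(D)\big)=\int\check f_1(t)\check f_2(-t)\,\tau(z\alpha_t(y))\,dt.$$
In other words, if $F=f_1\otimes f_2$ is supported in $\{|\xi|,|\eta|<2^{k+2}\}$, then
$$\Tr(F[y]\,P_kzP_k)=\tau(z\,\Lambda_F(\partial)y),\qquad\Lambda_F(\zeta)=(2\pi)^{-d}\int F(\eta+\zeta,\eta)\,d\eta.$$
This extends by linearity and continuity to all smooth $F$ with such a support. It then extends to all $y\in\calX$, by norm density in $L_1$ and $w^*$-density in $\calM$. Take $F=(g_{2^k}\otimes h_{2^k})\sigma$. By homogeneity, $\Lambda_F(\zeta)=2^{kd/p'}2^k\Lambda(2^{-k}\zeta)$.
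\end{proof}

\begin{proposition}\label{prop:low}
If $x\in\calX$ and $T_x\in L_{p,\infty}(\calN)$, then $V_p(x)\lesssim\|T_x\|_{p,\infty}$.
\end{proposition}
\begin{proof}
Write $T=T_x$ and fix $M>\|T\|_{p,\infty}$. Let $Q_L(z)$ be the sum of \eqref{eq:pair} over $1\leq k\leq L$. For $R>0$, we have $2^k\Lambda(2^{-k}\zeta)\varphi_R(\zeta)\to\zeta_j\varphi_R(\zeta)$ in $\calS(\RR^d)$ as $k\to\infty$. Hence
$$\tau(z\,\partial_jx^R)=\lim_{L\to\infty}\frac1L\int R^d\check\varphi(Rt)\,Q_L(\alpha_{-t}(z))\,dt.$$
We shall prove, for sufficiently many $z$, that
\begin{equation}\label{eq:Q}
|Q_L(\alpha_t(z))|\leq CLM\|z\|_{p'}+C'\log(2+|t|).
\end{equation}
Here $C$ depends only on $d,p,m,a,b$, while $C'$ may depend on everything except $L$ and $t$. This gives $|\tau(z\,\partial_jx^R)|\lesssim M\|z\|_{p'}$, and the proposition then follows from Lemma \ref{lem:V}.

\emph{The case $p>1$.} Every $z\in L_1\cap\calM$ will do. The bound below involves only norms of $z$, so we may take $t=0$. We have $Q_L(z)=\Tr(TS)$ for the orthogonal sum
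$$S=\sum_{k=1}^L2^{-kd/p'}H_kzG_k.$$
Clearly $\|S\|_\infty\lesssim\|z\|_\infty$, and $\|S\|_1\lesssim2^{Ld/p}\|z\|_1$ by \eqref{eq:kss}. Lemma \ref{lem:cw}(i), used with $R=R'$ and an exponent $q>\max\{p',2\}$, and \eqref{eq:geo} for $p'$ give $\|S\|_{p',\infty}\lesssim\|z\|_{p'}$. Splitting the following integral at $1$ and $2^{Ld}$, we get
$$|\Tr(TS)|\leq M\int_0^\infty u^{-1/p}\mu(u,S)\,du\lesssim M\big(\|z\|_\infty+L\|z\|_{p'}+\|z\|_1\big).$$

\emph{The case $p=1$.} Now $\mu(u,T)$ need not be integrable near $0$, and we first compress $T$. Write $x=x_1+x_\infty$ with $x_1\in L_1$ and $x_\infty\in\calM$. Put $w(t)=(1+|t|)^{-d-1}$ and, for $K>0$,
$$e=\one_{[0,K]}\Big(\int w(s)\,\alpha_s\big(|x_1|+|x_1^*|\big)ds\Big),\qquad e_t=\alpha_t(e).$$
We prove \eqref{eq:Q} for $z=eze\in L_1\cap\calM$. This suffices, since $e\uparrow1$ as $K\to\infty$.

We claim that, for $F\in C_c^\infty(\RR^{2d})$,
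\begin{equation}\label{eq:comp}
\|e_tF[x]e_t\|_\infty\leq\frac{C'}{w(t)}\sup_{s,s'}\frac{|\check F(s,s')|}{w(s)w(s')}.
\end{equation}
The contribution of $x_\infty$ is obvious. For $x_1$ we may assume, by spectral truncation, that $x_1$ is bounded, keeping $e$ unchanged. For unit vectors $u,u'$ in the range of $e_t$,
$$|\langle e^{\ii s\cdot D}x_1e^{\ii s'\cdot D}u,u'\rangle|\leq\langle\alpha_{-s'}(|x_1|)u,u\rangle^{1/2}\langle\alpha_s(|x_1^*|)u',u'\rangle^{1/2}.$$
Since $w(s+t)\leq w(s)/w(t)$, we have $\int w(s)\,e_t\alpha_s(|x_1|+|x_1^*|)e_t\,ds\leq K/w(t)$. So the Cauchy--Schwarz inequality gives \eqref{eq:comp}.

Split $T=T'+T''$ spectrally, with $\|T''\|_\infty\leq2^{-Ld}M$ and $n(0,T')\leq2^{Ld}$. By \eqref{eq:kss}, the contribution of $T''$ to $Q_L(\alpha_t(z))$ is $\lesssim M\|z\|_1$. Consider the operator matrix
$$A=\big(e_tG_kT'H_{k'}e_t\big)_{1\leq k,k'\leq L}.$$
It is the product of a column, $T'$ and a row, and the column and the row have norms $\lesssim1$. Thus $\mu(u,A)\lesssim M/u$ and $n(0,A)\leq2^{Ld}$. Applying \eqref{eq:comp} to $F=(g_{2^k}\otimes h_{2^{k'}})\sigma$ and subtracting the entries that come from $T''$, we get $\|A\|_\infty\leq C'2^{CL}/w(t)$. Consequently,
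$$\|A\|_1\leq\int_0^{2^{Ld}}\min\{CM/u,\|A\|_\infty\}\,du\leq CLM+C'\log(2+|t|).$$
The operator $G_kT'H_k$ lies in $L_1(\calN)+\calN$ and has support of finite trace, so it lies in $L_1(\calN)$. Therefore the contribution of $T'$ to $Q_L(\alpha_t(z))$ equals $\sum_k\Tr(A_{kk}\alpha_t(z))$. Its modulus is at most $\|A\|_1\|z\|_\infty$, and \eqref{eq:Q} follows.
\end{proof}

\section{Asymptotics of singular values}\label{s:spec}

\subsection{Reduction to finitely many scales}
Put
$$\chi^L=\sum_{|k|\leq L}\psi_k,\qquad F^L_j=(\chi^L\otimes\chi^L)\sigma_j\in C_c^\infty(\RR^{2d}).$$
Then $\chi^L=1$ on $\{2^{-L}\leq|\xi|\leq2^L\}$ and $\chi^L\chi^{L+1}=\chi^L$. Call a family $X_{\lambda,L}$ of operators \emph{negligible} if
$$\lim_{L\to\infty}\limsup_{\lambda\to0}\lambda^p\varrho(X_{\lambda,L}/\lambda)=0.$$
Finite sums of negligible families are negligible. We use this notion as follows. Suppose that $T-\lambda A_{\lambda,L}$ is negligible, that $\lambda^pn(s,A_{\lambda,L})\to N_L(s)$ as $\lambda\to0$ for all but countably many $s>0$, and that $N_L(s)\to Ws^{-p}$ as $L\to\infty$. Then
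\begin{equation}\label{eq:concl}
\lim_{\lambda\to0}\lambda^pn(\lambda,T)=W.
\end{equation}
Indeed, $n(\lambda,T)$ lies between the two numbers $n(1\pm s,A_{\lambda,L})\mp n(s\lambda,T-\lambda A_{\lambda,L})$. Let $\lambda\to0$, then $L\to\infty$, and finally $s\to0$.

Let $v$ be a $d$-tuple in $L_p(\calM)$. When $\calM=L_\infty(\RR^d)$ and $p=1$, we also allow finite measures, with $F[v_j]:=F[\varphi_R(\partial)v_j]$ for large $R$. Let $b_k(\lambda)$ be associated with $y_k=\varphi(2^{-k}\partial)v$, and put
$$\calT(v)=\sum_{k_1,k_2:\,k\geq0}\calB_{k_1,k_2}(y_k).$$
Given a function $R=R(\lambda)$ that tends to $\infty$ as $\lambda\to0$, we say that $v$ is \emph{concentrated at $R$} if
$$\sup_{\lambda>0}\sum_{k\geq0}b_k(\lambda)<\infty,\qquad\lim_{L\to\infty}\limsup_{\lambda\to0}\sum_{k\geq0,\ |k-\log_2R|>L}b_k(\lambda)=0.$$

\begin{lemma}\label{lem:win}
If $v$ is concentrated at $R$, then $\calT(v)-R^{-d/p}\sum_j(F_j^L)_R[v_j]$ is negligible. Every $d$-tuple in $\varphi_{R_0}(\partial)L_p(\calM)$, $R_0>0$, is concentrated at $\lambda^{-p/d}$.
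\end{lemma}
\begin{proof}
Let $\Pi=\chi^L(D/R)$. For small $\lambda$, homogeneity and \eqref{eq:rules} show that the subtracted operator is $\Pi\calT(v)\Pi$. The terms of $\calT(v)$ with $|k_i-\log_2R|\leq L-1$ for $i=1,2$ are unchanged by this compression. For each of the other terms, $|k-\log_2R|>L/2$ or $|k_1-k_2|>L/2-1$. By Proposition \ref{prop:tr} their sum is negligible, and hence so is its compression.

If $v$ is band-limited, then $y_k=v$ for all $k\geq K$ and some $K$. For each of the finitely many $0\leq k<K$, $b_k(\lambda)$ is bounded and tends to $0$ by dominated convergence. For $k\geq K$ and $R=\lambda^{-p/d}$,
$$b_k(\lambda)=\sum_j\tau\big(u_k^p\Psi(|v_j|/u_k)\big),\qquad u_k=(2^k/R)^{d/p}.$$
The sum of $u_k^p\Psi(u/u_k)$ over $|k-\log_2R|>L$ is $\lesssim\min\{u^p,2^{-cL}(u^r+u^q)\}$ for some $c>0$, uniformly in $\lambda$. Dominated convergence and \eqref{eq:geo} finish the proof.
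\end{proof}

\subsection{Sobolev symbols}
We recall the method of moments. Let $A_R$ be uniformly bounded, and suppose that $t_R\Tr|A_R|^{2n}$ converges for every $n\geq1$, where $t_R>0$. By the Weierstrass theorem, the finite measures $E\mapsto t_R\Tr(|A_R|^2\one_E(|A_R|^2))$ converge weakly. Hence $t_R\,n(s,A_R)$ converges, for all but countably many $s>0$, to the distribution function determined by the limiting moments.

\begin{lemma}\label{lem:sz}
Let $F_j\in C_c^\infty(\RR^{2d})$ and $v_j\in L_p(\calM)$, and put $A_R=\sum_j(F_j)_R[v_j]$. At every continuity point $s>0$ of the right-hand side,
$$\lim_{R\to\infty}R^{-d}n(s,A_R)=(2\pi)^{-d}\int_{\RR^d}n\Big(s,\sum_jF_j(\xi,\xi)v_j\Big)d\xi.$$
\end{lemma}
\begin{proof}
Since $\|F_R[v]\|_p^p\lesssim_FR^d\|v\|_p^p$, Chebyshev's inequality allows us to assume that $v_j\in L_1\cap\calM$. Say that a uniformly bounded family $X_R$ has the \emph{symbol} $\sum_if_i(\xi)u_i$, a finite sum with $f_i\in C_c^\infty$ and $u_i\in L_1\cap\calM$, if
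$$\Big\|X_R-\sum_iu_if_i(D/R)\Big\|_2=o(R^{d/2}).$$
Let $u\in L_1\cap\calM$ and $f(\xi)=F(\xi,\xi)$. By \eqref{eq:P} and dominated convergence,
$$\|F_R[u]-uf(D/R)\|_2^2=R^d\int\Big\|\int\check F(s,t-s)\big(\alpha_{s/R}(u)-u\big)ds\Big\|_2^2dt=o(R^d).$$
So $A_R$ has the symbol $A(\xi)=\sum_jF_j(\xi,\xi)v_j$. In the same way, $f(D/R)u$ has the symbol $f(\xi)u$ for every $f\in C_c^\infty$. It follows that symbols are compatible with adjoints and products. Finally, if $X_R,X_R'$ have the symbols $X,X'$, then by \eqref{eq:P}
$$R^{-d}\Tr(X_R^*X'_R)\to(2\pi)^{-d}\int\tau\big(X(\xi)^*X'(\xi)\big)d\xi.$$
Thus $R^{-d}\Tr|A_R|^{2n}\to(2\pi)^{-d}\int\tau(|A(\xi)|^{2n})d\xi$ for $n\geq1$, and the method of moments applies.
\end{proof}

\begin{proposition}\label{prop:weyl}
If $x\in\calX$ and $\partial_jx\in L_p(\calM)$ for all $j$, then \eqref{eq:weyl} holds.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:V}, Proposition \ref{prop:up} and the stability principle, we may replace $x$ by $x^{R_0}$. Put $v=(\partial_jx)_j$ and $R=\lambda^{-p/d}$. By \eqref{eq:bk} and Proposition \ref{prop:tr}, $T_x-\calT(v)$ is negligible. By Lemma \ref{lem:win}, so is $T_x-\lambda A_{\lambda,L}$, where $A_{\lambda,L}=\sum_j(F_j^L)_R[v_j]$. Lemma \ref{lem:sz} and \eqref{eq:sj} give the limit
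$$N_L(s)=(2\pi)^{-d}\int n\Big(s,\chi^L(\xi)^2|\xi|^{-d/p}\sum_jm_j(\xi/|\xi|)\otimes v_j\Big)d\xi.$$
As $L\to\infty$, this increases to the same integral without $\chi^L$. In polar coordinates, that integral is $s^{-p}$ times the right-hand side of \eqref{eq:weyl}. Apply \eqref{eq:concl}.
\end{proof}

\subsection{Symbols with jumps}
We now prove Theorem \ref{thm:m3}, so $p=1$. The absolutely continuous part will act at the frequency $\lambda^{-1/d}$, and the jump part at the much higher frequency $\lambda^{-1/(d-1)}$. We begin with the constant $\kappa$.

\begin{lemma}\label{lem:kappa}
The operators $K_{\nu,\xi'}$ are compact, $\kappa(-\nu)=\kappa(\nu)\asymp1$, and
\begin{equation}\label{eq:kappa}
(2\pi)^{1-d}\int_{\nu^\perp}n(s,K_{\nu,\xi'})\,d\xi'=\frac{\kappa(\nu)}s,\qquad s>0.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:sj}, the kernel of $K_{\nu,\xi'}$ is $\frac1{2\pi}\sum_j\nu_j\sigma_j(\xi'+s\nu,\xi'+s'\nu)$. By \eqref{eq:bdd}, for fixed $\xi'\neq0$ it is $O((1+|s|+|s'|)^{-d+\max\{\gamma,0\}})$. This is square integrable, since $\gamma<\frac d2$ and $d\geq2$. By homogeneity, $K_{\nu,\xi'}$ is unitarily equivalent to $|\xi'|^{1-d}K_{\nu,\xi'/|\xi'|}$, and polar coordinates give \eqref{eq:kappa}. The reflection $s\mapsto-s$ shows that $\kappa$ is even.

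Now let $\RR^d$ act on $L_\infty(\RR)$ by translation through $t\cdot\nu$. Then \eqref{eq:P} holds in $L_\infty(\nu^\perp)\overline\otimes\calB(L_2(\RR))$, with the trace $(2\pi)^{1-d}\int\Tr\,d\xi'$ and $D=\xi'-\ii\nu\frac d{du}$. The element $x=\one_{(0,\infty)}$ has $V_1(x)=1$. After a Fourier transform in $u$, the operator $\ii T_x$ is the direct integral of the $K_{\nu,\xi'}$. Thus $\kappa(\nu)=\|T_x\|_{1,\infty}\asymp1$ by Propositions \ref{prop:up} and \ref{prop:low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:m3}]
\emph{Step 1: approximation.} The seminorm $V_1$ is equivalent to the total variation. The right-hand side of \eqref{eq:sbv} is continuous in it: $c$ is a seminorm, $\kappa$ is even and bounded, and the normals of two rectifiable sets agree up to sign almost everywhere on their intersection. By Proposition \ref{prop:up} and the stability principle, it suffices to prove \eqref{eq:sbv} for a $V_1$-dense class.

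By the Federer--Vol'pert theorem \cite[Theorem 3.78]{AFP2000}, $J_f$ is covered, up to an $\calH^{d-1}$-null set, by countably many $C^1$ graphs. Given $\varepsilon>0$, choose finitely many such graphs $\Gamma_i=\partial\Omega_i$ and disjoint compact sets $E_i\subseteq J_f\cap\Gamma_i$ that carry all but $\varepsilon$ of the jump measure. Approximate the signed jump of $f$ on $E_i$, in $L_1(\Gamma_i)$, by real functions $g_i\in C_c^\infty(\RR^d)$ with disjoint supports. For $f_1=\sum_ig_i\one_{\Omega_i}$, the singular part of the gradient of $f-f_1$ then has mass at most $2\varepsilon$. Hence $f_0=(f-f_1)^{R_0}$ satisfies $V_1(f-f_0-f_1)\lesssim\varepsilon$ for large $R_0$.

We may therefore assume that $f=f_0+f_1$. Its gradient is $v\,dt+\fm$, where $v=\nabla f_0+v'$, the function $\nabla f_0\in L_1$ is band-limited, $v'$ is bounded with compact support, and $\fm=\vartheta\nu\calH^{d-1}|_\Gamma$. Here $\Gamma$ is a finite union of disjoint compact pieces of $C^1$ graphs with normal $\nu$, and $\vartheta$ is the restriction of $\sum_ig_i$. In particular,
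\begin{equation}\label{eq:growth}
|\fm|(B(y,u))\leq Cu^{d-1},\qquad y\in\RR^d,\ u>0.
\end{equation}
In the rest of the proof, constants may depend on $f$.

\emph{Step 2: separation of scales.} Put $R_1=\lambda^{-1/d}$ and $R_2=\lambda^{-1/(d-1)}$. For $k\geq0$ and every $N$,
$$|\varphi(2^{-k}\partial)v'(t)|\lesssim_N(1+|t|)^{-N},\qquad|\varphi(2^{-k}\partial)\fm(t)|\lesssim_N2^k\big(1+2^k\operatorname{dist}(t,\Gamma)\big)^{-N}.$$
For $u\in\{r,2\}$, the $u$-th powers of these functions have integrals $\lesssim1$ and $\lesssim2^{k(u-1)}$, respectively. Since $\varrho\leq\|\cdot\|_u^u$, we obtain
$$b_k(\lambda)\lesssim\min_{u\in\{r,2\}}(\lambda2^{kd})^{1-u}\ \text{ for }v',\qquad b_k(\lambda)\lesssim\min_{u\in\{r,2\}}(\lambda2^{k(d-1)})^{1-u}\ \text{ for }\fm.$$
So $v'$ is concentrated at $R_1$, and $\fm$ at $R_2$. By \eqref{eq:bk} and Lemma \ref{lem:win}, $\ii T_f-\lambda(A_{\lambda,L}+B_{\lambda,L})$ is negligible, where
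$$A_{\lambda,L}=\sum_j(F_j^L)_{R_1}[v_j],\qquad B_{\lambda,L}=R_2^{-1}\sum_j(F_j^L)_{R_2}[\fm_j].$$
Since $R_2/R_1\to\infty$, the sum $A_{\lambda,L}+B_{\lambda,L}$ is orthogonal for small $\lambda$, and the two counting functions add. As in Proposition \ref{prop:weyl}, $A_{\lambda,L}$ contributes $\int c(v)\,dt$ to the limit.

\emph{Step 3: the jump part.} For a real vector measure $\fn$, let $B(\fn)$ be the operator with kernel
$$\sum_j\int\check F^L_j(y-t,t'-y)\,d\fn_j(y).$$
Write $R=R_2$, and let $\fm^R$ be $R^{d-1}$ times the image of $\fm$ under $y\mapsto Ry$. A dilation shows that $B_{\lambda,L}$ is unitarily equivalent to $B(\fm^R)$. The measures $\fm^R$ satisfy \eqref{eq:growth} uniformly, so these operators are uniformly bounded by the Schur test. Integrating out the variables $t,t'$, we get
$$\Tr|B(\fm^R)|^{2n}=\sum_{j_1,\dots,j_{2n}}\int G_{j_1,\dots,j_{2n}}(y_2-y_1,\dots,y_{2n}-y_1)\,d\fm^R_{j_1}(y_1)\cdots d\fm^R_{j_{2n}}(y_{2n}),$$
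with Schwartz functions $G_{j_1,\dots,j_{2n}}$ that do not depend on $R$.

Multiply by $\lambda=R^{1-d}$ and put $y_1=Ry$, so that the outer integration is against $\fm$. For $|\fm|$-almost every $y$, the translates $\fm^R(\cdot+Ry)$ converge weakly to $\vartheta(y)\fn_{\nu(y)}$, where $\fn_\nu=\nu\calH^{d-1}|_{\nu^\perp}$. By \eqref{eq:growth} and dominated convergence,
$$\lambda\Tr|B_{\lambda,L}|^{2n}\to\int_\Gamma\vartheta(y)^{2n}I_n(\nu(y))\,d\calH^{d-1}(y).$$
Here $I_n(\nu)$ is the multiple integral above for $\fn_\nu$, with the integration in $y_1$ replaced by $\nu_{j_1}$ times the evaluation at $y_1=0$. This is the trace of $|B(\fn_\nu)|^{2n}$ per unit area of $\nu^\perp$.

The operator $B(\fn_\nu)$ commutes with translations along $\nu^\perp$. After a Fourier transform, its fibre at $\xi'\in\nu^\perp$ has the kernel $\frac1{2\pi}\sum_j\nu_jF_j^L(\xi'+s\nu,\xi'+s'\nu)$. This fibre is $K^L_{\nu,\xi'}=\chi^LK_{\nu,\xi'}\chi^L$, where $\chi^L$ acts as multiplication by $\chi^L(\xi'+s\nu)$. Hence
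$$I_n(\nu)=(2\pi)^{1-d}\int_{\nu^\perp}\Tr|K^L_{\nu,\xi'}|^{2n}\,d\xi'.$$
By the method of moments, for all but countably many $s>0$,
$$\lambda\,n(s,B_{\lambda,L})\to(2\pi)^{1-d}\int_\Gamma\int_{\nu(y)^\perp}n\big(s,\vartheta(y)K^L_{\nu(y),\xi'}\big)\,d\xi'\,d\calH^{d-1}(y).$$
Since $\chi^L\chi^{L+1}=\chi^L$ and $K_{\nu,\xi'}$ is compact, the integrand increases to $n(s,\vartheta K_{\nu,\xi'})$ as $L\to\infty$. By \eqref{eq:kappa}, the integral tends to $s^{-1}\int_\Gamma\kappa(\nu)|\vartheta|\,d\calH^{d-1}$. Now \eqref{eq:concl} gives \eqref{eq:sbv}.
\end{proof}

\begin{remark}
The two densities in \eqref{eq:sbv} are always different. The trace norm of $K_{\nu,\omega}$ dominates the integral of the modulus of its continuous kernel over the diagonal. Also, a function homogeneous of degree $-d$ has the same integral over the cylinder $(\BS^{d-1}\cap\nu^\perp)+\RR\nu$ as over $\BS^{d-1}$. By \eqref{eq:sj}, it follows that
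$$\kappa(\nu)\geq\frac d{d-1}\,c(\nu).$$
So \eqref{eq:weyl} does not extend to symbols of bounded variation by simply replacing the gradient with a measure.
\end{remark}

\section{Proof of Theorems \ref{thm:m1} and \ref{thm:m2}}\label{s:fin}

\begin{proof}[Proof of Theorem \ref{thm:m2}]
Combine Lemma \ref{lem:V} with Propositions \ref{prop:up}, \ref{prop:low} and \ref{prop:weyl}.
\end{proof}

To pass to tempered distributions, we need one more lemma.

\begin{lemma}\label{lem:dist}
Let $x\in\calS'(\RR^d_\theta)$, and suppose that $M=\sup_{R>0}\sum_j\|\partial_jx^R\|_1$ is finite. Then $x\in\calX$ and $V_1(x)\lesssim M$.
\end{lemma}
\begin{proof}
Write $\varphi_2-\varphi=\sum_j\xi_jg_j$ with $g_j\in C_c^\infty(\{|\xi|<10\})$. Then
$$x^{2R}-x^R=R^{-1}\sum_j(g_j)_R(\partial)\,\partial_jx^{4R},$$
so $\|x^{2R}-x^R\|_1\lesssim M/R$. By \eqref{eq:U}, we also have
$$\|x^{2R}-x^R\|_\infty\lesssim MR^{d-1},\qquad\|\partial_jx^R\|_\infty\lesssim MR^d.$$
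As $d\geq2$, the series $x'=\sum_{k\in\ZZ}(x^{2^{k+1}}-x^{2^k})$ converges in $\calX$. The distribution $x-x'=\lim_{k\to-\infty}x^{2^k}$ has zero gradient, so it is a constant. Thus $x\in\calX$, and Lemma \ref{lem:V} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:m1}]
The operators \eqref{eq:T1} and \eqref{eq:T2} are of the form \eqref{eq:T} with $p=1$ and $a=b=\frac{d-1+\epsilon}2$, where $\epsilon=0$ for \eqref{eq:T1}. We have $\gamma=\frac{d-1+|\epsilon|}2<\frac d2$, and in both cases $m_1,\dots,m_d$ are linearly independent.

If (iii) holds, then \eqref{eq:diff} gives $\|\partial_jx^R\|_1\lesssim V_1(x)$, so $x\in\calX$ by Lemma \ref{lem:dist}. Theorem \ref{thm:m2} then yields (i) and the bound $\|T_x\|_{1,\infty}\lesssim V_1(x)$. The asymptotic formula follows in the same way. Clearly (i) implies (ii), with $\Sigma(T_x)\leq\|T_x\|_{1,\infty}$.

Assume (ii), and use the notation of Section \ref{s:low}. Let $z\in\calS(\RR^d_\theta)$. The operator $H_kzG_k$ has a smooth kernel with compact support in $(\RR^d\setminus\{0\})^2$. So $\Tr(T_xH_kzG_k)$ is the pairing of this kernel with that of $T_x$. The pairing is continuous in $x\in\calS'(\RR^d_\theta)$. By \eqref{eq:pair} and the density of $\calS(\RR^d_\theta)$, it equals $\langle2^k\Lambda(2^{-k}\partial)x,z\rangle$, which tends to $\langle\partial_jx,z\rangle$ as $k\to\infty$.

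Given $n$, put $L=\lfloor\frac1{2d}\log_2n\rfloor$ and $S=\sum_{k=1}^LH_kzG_k$. Then $\|S\|_\infty\lesssim\|z\|_\infty$ and $\|S\|_1\lesssim n^{1/2}\|z\|_1$. Therefore
\begin{align*}
|\Tr(T_xS)|&\leq\|S\|_\infty\sum_{i<n}\mu(i,T_x)+\mu(n,T_x)\|S\|_1\\
&\lesssim\big(\|z\|_\infty+n^{-1/2}\|z\|_1\big)\sum_{i<n}\mu(i,T_x).
\end{align*}
Dividing by $L$ and taking the lower limit as $n\to\infty$, we obtain
$$|\langle\partial_jx,z\rangle|\lesssim\Sigma(T_x)\|z\|_\infty,\qquad z\in\calS(\RR^d_\theta).$$

Let $u=\partial_jx^R$. Then $|\langle u,z\rangle|\lesssim\Sigma(T_x)\|\varphi_R(\partial)z\|_\infty$. The last norm is $\lesssim\|z\|_\infty$, and by \eqref{eq:U} it is also $\lesssim R^{d/2}\|z\|_2$. In particular, $u\in L_2$. For a contraction $z'\in\calS(\RR^d_\theta)$, we have $z'u\in L_1$ and $|\tau(z'uz)|\lesssim\Sigma(T_x)\|z\|_\infty$ for $z\in\calS(\RR^d_\theta)$. By Kaplansky's density theorem, $\|z'u\|_1\lesssim\Sigma(T_x)$. By the same theorem we may let $z'\to1$ strongly. Then $z'u\to u$ in $L_2$, and Fatou's lemma gives $\|u\|_1\lesssim\Sigma(T_x)$. Lemma \ref{lem:dist} now shows that $V_1(x)\lesssim\Sigma(T_x)$. This proves (iii) and the equivalence of the three quantities.
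\end{proof}

\end{document}
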